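# Interference Localization for Any Number of Users: The Degrees of Freedom and Approximate Capacity Regions of MIMO Interference Networks with no CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-hop multi-input, multi-output (MIMO) networks are studied with channel knowledge at the receivers but no channel state information at the transmitters (no CSIT). The degrees of freedom (DoF) regions of the two-user interference and cognitive radio channels are known from the work of Zhu and Guo and of Vaze and Varanasi. For more users, only special antenna configurations have been solved. Here the DoF region is found for any number of messages, any numbers of antennas, and any assignment of messages to transmitters and receivers. It is achieved by receive zero-forcing and time sharing. Under i.i.d. Rayleigh fading, this scheme comes within $3N(1+\ln N)$ nats of every point of the capacity region, summed over all messages, when no receiver has more than $N$ antennas. The DoF region is the same for every i.i.d. fading law with a density and a finite second moment, and under finite-precision CSIT. For fading with bounded densities the gap is $O(\log\log P)$ at power $P$, and this order cannot be improved.

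## I. Introduction

Take a network with $M$ transmit antennas, divided in any way among the transmitters, and any number of receivers. Stack the inputs at time $t$ into $X(t)\in\mathbb C^M$. A receiver with $n$ antennas observes
$$Y(t)=H(t)X(t)+Z(t),\tag{1}$$
where $H(t)\in\mathbb C^{n\times M}$ is its own channel matrix, which it knows, and $Z(t)\sim\mathcal{CN}(0,I_n)$ is white noise. There are $K$ independent messages. Each is available at an arbitrary set of transmitters and is demanded by an arbitrary set of receivers. The $K$-user interference channel (IC), the cognitive radio channel (CRC), X networks, and broadcast and multicast networks are all of this form.

The no-CSIT DoF region of the two-user IC was found for most antenna configurations in [2]–[4], and for the rest by Zhu and Guo [5]. Vaze and Varanasi [1] reproved the last case by *interference localization* and used that idea to complete the two-user CRC.

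Less is known for $K$ users. The IC is solved in [4] when all transmitters have one common number of antennas and all receivers another, and when each transmitter has at least as many antennas as its receiver. Comparable classes of X and cognitive networks are treated there as well. The underlying outer bound, rederived in [6], lets the transmitters cooperate. Davoodi and Jafar [7] later introduced aligned image sets, which remove the need for statistically equivalent receivers. Their method has settled networks with single-antenna receivers [7], two-user MIMO channels [8]–[10], and the symmetric $K$-user MIMO IC [11]. To our knowledge, the general asymmetric case has remained open even for the three-user IC with i.i.d. Rayleigh fading.

The difficulty is that each receiver localizes a different part of the interference. A converse must show that all these constraints fit one time-sharing schedule. We do so by reading the schedule off the code itself, from the entropy that one extra antenna would contribute at each receiver. This determines the capacity region of every such network to within a constant under i.i.d. Rayleigh fading. A comparison lemma then carries the DoF region over to general fading. Finally, we show that the constant gap can fail for Rayleigh fading with unequal variances.

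Section II gives the model and states Theorems 1–3. Sections III–V prove them, and Section VI concludes.

## II. Channel Model, Definitions, and Main Results

Logarithms are natural. We write $[i:j]=\{i,\dots,j\}$ and $x(S)=\sum_{k\in S}x_k$. Boldface signals are sequences over a block of length $b$.

Let $\mathcal A=[1:M]$ be the set of transmit antennas, and let $W_1,\dots,W_K$ be the independent, uniformly distributed messages. Let $\mathcal T_k\subseteq\mathcal A$ consist of the antennas of the transmitters that know $W_k$, and put $\mathcal T(S)=\bigcup_{k\in S}\mathcal T_k$. Let $N_k$ be the smallest number of antennas at a receiver that demands $W_k$. Number the messages so that
$$N_1\le N_2\le\dots\le N_K=:N,\qquad\text{and put }\lambda=1+\log N.$$

A random variable $W_0$, known to all terminals, represents common randomness and any partial CSIT. The messages, the noises, and the pair ($W_0$, channel matrices) are mutually independent. The input of antenna $a$ is a function of $W_0$ and of those $W_k$ with $a\in\mathcal T_k$. The power constraint is $\sum_t\mathbb E\|X(t)\|^2\le bP$. The capacity region $\mathcal C(P)$ is the closure of the set of rate tuples achievable with vanishing error probability.

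### A. Some Definitions

Each fading condition below is imposed on the matrix $H(t)$ of every receiver. Different receivers may have different laws.

**Definition 1 (i.i.d. Rayleigh fading).** The entries of $H(t)$ are $\mathcal{CN}(0,1)$, independent of each other, across time, and of $W_0$.

**Definition 2 (bounded-density fading).** There is a constant $\kappa$ such that, for all $t$, $\mathbb E\|H(t)\|^2\le\kappa$ and, for every unit vector $v$, the conditional density of $H(t)v$ given $W_0,H(1),\dots,H(t-1)$ is at most $\kappa$.

This includes nondegenerate Rician, correlated Rayleigh and Gauss–Markov fading. It also includes finite-precision CSIT, in which the coefficients are bounded and have bounded conditional densities.

**Definition 3 (generic fading).** The matrices $H(t)$ are i.i.d., independent of $W_0$, and have a finite second moment. Moreover, $\Theta H(t)$ has a density, where $\Theta$ is independent of $H(t)$ and uniform on the $n\times n$ matrices of operator norm at most one.

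The last condition says that $H(t)$ has full rank and that its row space has a density on the Grassmannian. It holds if $H(t)$ has a density, if $H(t)$ is isotropic and of full rank, and for the correlated Rayleigh model of [1].

For a nondecreasing submodular function $f$ with $f(\emptyset)=0$, let $\Pi(f)=\{x\in\mathbb R_+^K:x(S)\le f(S)\ \forall S\}$. We use three standard facts about these polymatroids [12], [13, Ch. 44].

- **(P1)** If $f$ is integer-valued, the vertices of $\Pi(f)$ are integer vectors.
- **(P2)** $\Pi(f+g)=\Pi(f)+\Pi(g)$.
- **(P3)** For $R\ge0$, $\max\{x([1:K]):x\in\Pi(f),\ x\le R\}=\min_S\{f(S)+R([1:K]\setminus S)\}$.

**Definition 4.** For $i\in[1:K]$ and $S\subseteq[1:K]$, let
$$\rho_i(S)=\min\big\{N_i,\ |\mathcal T(S\cap[i:K])|\big\},$$
and let $\mathbf D$ be the convex hull of $\Pi(\rho_1)\cup\dots\cup\Pi(\rho_K)$.

Each $\rho_i$ is a truncated coverage function, so it is nondecreasing and submodular. By (P2), a tuple $d\ge0$ lies in $\mathbf D$ if and only if there are $\tau_i\ge0$ with $\sum_i\tau_i\le1$ and
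$$d(S)\le\sum_{i=1}^K\tau_i\,\rho_i(S)\qquad\text{for all }S\subseteq[1:K].\tag{2}$$
Let $\delta(P)$ be the Hausdorff distance, in the $\ell_1$ norm, between $\mathcal C(P)$ and $\log(1+P)\,\mathbf D$.

### B. Main Results

**Theorem 1.** *Under i.i.d. Rayleigh fading, for every $P>0$,*
$$\big(\log(1+P)-\lambda\big)^+\,\mathbf D\subseteq\mathcal C(P),$$
*and every point of $\mathcal C(P)$ lies within $\ell_1$ distance $2N\lambda$ of $\log(1+P)\,\mathbf D$. Thus $\delta(P)\le2N\lambda$, and receive zero-forcing with time sharing comes within $3N\lambda$ nats, in total, of every achievable rate tuple.*

*Proof.* Let $d$ be a vertex of $\Pi(\rho_i)$. It is an integer vector with $d_k=0$ for $k<i$, with $m=\sum_kd_k\le N_i$, and with $d(S)\le|\mathcal T(S)|$ for all $S$. By Hall's theorem, each message $k$ can be given $d_k$ antennas of $\mathcal T_k$, with no antenna used twice. Send an independent Gaussian stream of power $P/N$ from each chosen antenna.

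A receiver that demands an active message has $n\ge N_i\ge m$ antennas, so it can separate all streams by zero-forcing. The resulting gain $\xi$ is Gamma distributed with shape $n-m+1\ge1$, so $\mathbb E\log\xi\ge-1$. By convexity of $x\mapsto\log(1+e^x)$, each stream carries
$$\mathbb E\log(1+P\xi/N)\ge\log\big(1+P/(eN)\big)\ge\log(1+P)-\lambda.$$
Time sharing gives the inner bound. The outer bound is proved in Section III. The final assertion follows because $\sum_kd_k\le N$ on $\mathbf D$. ∎

The gap depends neither on the number of messages nor on the number of transmit antennas.

**Theorem 2.** *Under generic fading, $\delta(P)=o(\log P)$. Under bounded-density fading, $\delta(P)=O(\log\log P)$. In both cases $\mathcal C(P)/\log P$ converges to $\mathbf D$, so the DoF region is $\mathbf D$.*

*Proof.* See Section IV. ∎

For the $K$-user IC, with $M_k$ antennas at transmitter $k$, the DoF region is therefore the convex hull of the integer tuples satisfying
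$$0\le d_k\le M_k\ \ \text{for all }k,\qquad \sum_jd_j\le N_k\ \ \text{whenever }d_k>0.$$

*Example.* Let $(M_1,M_2,M_3)=(1,1,4)$ and $(N_1,N_2,N_3)=(2,3,4)$. The region is
$$\{d\ge0:\ d_1\le1,\ \ d_2\le1,\ \ 3d_1+d_2+d_3\le4,\ \ 2d_1+2d_2+d_3\le4\}.$$
The last inequality is the sum of (2) for $S=\{1,2\}$ and $S=\{1,2,3\}$. It excludes the point $(\frac12,1,\frac32)$. That point satisfies the cooperative bound of [4], [6]. It also satisfies every two-user bound obtained by deleting a user, or by merging two users and keeping the larger of their receivers.

One would like the constant gap of Theorem 1 to hold throughout Theorem 2. The next result shows that it does not.

**Theorem 3.** *Take the two-user IC with two antennas per transmitter and one per receiver. Let all coefficients be independent, circularly symmetric Gaussian, and i.i.d. in time. Let the two coefficients of each cross link have variances $(1,1)$, and those of each direct link $(1,\frac1{100})$. Then, for all large $P$, the sum capacity is at least*
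$$\log P+\tfrac1{10}\log\log P.$$
*Since $\mathbf D=\{d\ge0:d_1+d_2\le1\}$ here, $\delta(P)=\Theta(\log\log P)$.*

*Proof.* See Section V. The upper bound on $\delta(P)$ comes from Theorem 2. ∎

## III. Proof of Theorem 1: The Outer Bound

*Notation:* Fix a code of length $b$. For $A\subseteq\mathcal A$ and $n\ge0$, a fictitious receiver observes $G(t)X_A(t)+Z(t)$, where $G(t)$ is an $n\times|A|$ i.i.d. Rayleigh matrix independent of everything else. Call its output $\mathbf Y$. For $k\in[0:K]$, define
$$F_k(A,n)=\tfrac1bI(\mathbf X;\mathbf Y\mid\mathbf G,W_{[0:k]})=\tfrac1bh(\mathbf Y\mid\mathbf G,W_{[0:k]})-n\log\pi e,$$
$$\Delta_k(A,n)=F_k(A,n+1)-F_k(A,n).$$
The argument $A$ is omitted when $A=\mathcal A$.

Up to the constant $\log\pi e$, $\Delta_k(A,n)$ is the entropy per slot of one more antenna given $n$ others. The antennas are exchangeable and conditioning reduces entropy. Hence, as in [4],
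$$0\le\Delta_k(A,n)\le\log(1+P),\quad\text{and }\Delta_k(A,n)\text{ is nonincreasing in both }n\text{ and }k.\tag{3}$$

### A. The schedule hidden in a code: An intuitive explanation

This subsection is motivation only. Think of a noiseless linear scheme. Call a slot *resolved at stage $k$* if a receiver with $N_k$ antennas that knows $W_1,\dots,W_k$ can determine the input in that slot. The resolved set grows with $k$.

The slots first resolved at stage $k$ supply at most $N_k$ new dimensions each. These dimensions concern only $W_k,\dots,W_K$. Such slots therefore resemble a time-sharing phase that operates in $\Pi(\rho_k)$.

An extra antenna learns something new exactly in the unresolved slots. Their fraction is thus measured by $\Delta_k(N_k)$. This quantity makes sense for every code, and the proof uses it in place of any classification of slots.

### B. Main Proof

Step I defines the schedule. Step II localizes the interference with respect to an arbitrary set of transmit antennas. Step III shows that the schedule satisfies (2) up to a constant.

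**Step I:** Apply Fano's inequality at a receiver with $N_k$ antennas that demands $W_k$, after giving it $W_{[0:k-1]}$. This yields
$$R_k\le r_k+\epsilon_b,\qquad r_k:=F_{k-1}(N_k)-F_k(N_k)\ge0,\tag{4}$$
where $\epsilon_b\to0$ along any sequence of reliable codes. Put $N_0=0$ and
$$u_k=\Delta_k(N_k)\quad(0\le k\le K),\qquad\tau_k=u_{k-1}-u_k\quad(1\le k\le K).$$
By (3), $\tau_k\ge0$ and $\sum_k\tau_k\le\log(1+P)$. Also by (3), $F_k$ is concave in $n$, so
$$F_k(n)\le F_k(N_k)+(n-N_k)u_k\qquad\text{for all }n\ge0.\tag{5}$$

**Step II:** We first remove a single transmit antenna.

**Lemma 1.** *Let $a\in A$, $A'=A\setminus\{a\}$ and $1\le n\le N$. Then:*

1. $\Delta_k(A,n)\le\Delta_k(A',n-1)+1/n$;
2. $F_k(A,n)-F_k(A',n-1)\ge\Delta_k(A,n)-\lambda$;
3. $F_k(A,n)-F_k(A',n-1)$ *is nonincreasing in $k$.*

*Proof.* See Appendix A. ∎

Iterating part 1 and using $\sum_{j\le N}1/j\le\lambda$, we obtain
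$$\Delta_k(n)\le\Delta_k(\mathcal A\setminus B,\,n-|B|)+\lambda\qquad\text{for }|B|\le n\le N.\tag{6}$$
For such $B$ and $n$, define
$$L_k(B,n)=F_k(n)-F_k(\mathcal A\setminus B,\,n-|B|).$$
This measures what an $n$-antenna receiver learns in the subspace reached by the antennas of $B$, once it has observed the orthogonal complement. Note that $L_k(\emptyset,n)=0$ and $L_k(B,|B|)=F_k(|B|)$.

**Lemma 2 (Interference Localization).** *Let $|B|\le n\le n'\le N$ and $B'\subseteq B$. Then:*

1. *for $k\ge1$, $L_{k-1}(B,n)-L_k(B,n)\ge0$, and this difference equals $F_{k-1}(n)-F_k(n)$ if $\mathcal T_k\subseteq B$;*
2. $L_k(B,n')\le L_k(B,n)+(n'-n)\lambda$;
3. $L_k(B,n)\ge L_k(B',n)+(|B|-|B'|)\big(\Delta_k(n)-2\lambda\big)$.

*Proof.* Removing the antennas of $B$ one at a time writes $L_k(B,n)$ as a sum of differences of the kind in part 3 of Lemma 1. Hence it is nonincreasing in $k$. If $\mathcal T_k\subseteq B$, then $W_k$ is independent of $(\mathbf X_{\mathcal A\setminus B},W_{[0:k-1]})$, so $F_{k-1}(\mathcal A\setminus B,\cdot)=F_k(\mathcal A\setminus B,\cdot)$. This proves part 1.

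Part 2 follows from (6), because $L_k(B,n+1)-L_k(B,n)=\Delta_k(n)-\Delta_k(\mathcal A\setminus B,n-|B|)$.

For part 3 it suffices to take $B=B'\cup\{a\}$ with $a\notin B'$. Part 2 of Lemma 1, followed by (6), gives
$$\begin{aligned}L_k(B,n)-L_k(B',n)&=F_k(\mathcal A\setminus B',n-|B'|)-F_k(\mathcal A\setminus B,n-|B'|-1)\\&\ge\Delta_k(\mathcal A\setminus B',n-|B'|)-\lambda\ \ge\ \Delta_k(n)-2\lambda.\qquad∎\end{aligned}$$

**Step III:** The following lemma concerns only the encoders. It does not require the code to be reliable.

**Lemma 3.** *For every $S\subseteq[1:K]$,*
$$r(S)\le\sum_{k=1}^K\tau_k\,\rho_k(S)+2N\lambda.$$

*Proof.* Put $B_k=\mathcal T(S\cap[k:K])$ and $m_k=|B_k|$, with $B_{K+1}=\emptyset$ and $N_{K+1}=N$. The sequence $N_k$ is nondecreasing and the sequence $m_k$ is nonincreasing. So there is an $l\in[0:K]$ such that
$$\rho_k(S)=N_k\ \text{ for }k\le l,\qquad\rho_k(S)=m_k\le N_k\ \text{ for }k>l.$$

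*Messages $k\le l$.* By (5),
$$r_k+F_k(N_k)=F_{k-1}(N_k)\le F_{k-1}(N_{k-1})+(N_k-N_{k-1})u_{k-1}.$$
Add these inequalities for $k=1,\dots,l$, use $F_0(0)=0$, and sum by parts:
$$\sum_{k\le l}r_k\le\sum_{k\le l}N_k\tau_k+N_lu_l-F_l(N_l).\tag{7}$$

*Messages $k>l$.* Here $|B_k|\le N_k$, and $\mathcal T_k\subseteq B_k$ whenever $k\in S$. Applying parts 1, 3 and 2 of Lemma 2 in turn,
$$\begin{aligned}\mathbf 1_{\{k\in S\}}\,r_k&\le L_{k-1}(B_k,N_k)-L_k(B_k,N_k)\\&\le L_{k-1}(B_k,N_k)-L_k(B_{k+1},N_k)-(m_k-m_{k+1})(u_k-2\lambda)\\&\le L_{k-1}(B_k,N_k)-L_k(B_{k+1},N_{k+1})-(m_k-m_{k+1})(u_k-2\lambda)+(N_{k+1}-N_k)\lambda.\end{aligned}$$
The terms $L$ telescope, and the last one is zero. Therefore
$$r(S\cap[l+1:K])\le L_l(B_{l+1},N_{l+1})-\sum_{k>l}(m_k-m_{k+1})u_k+(2m_{l+1}+N-N_{l+1})\lambda.$$
By part 2 of Lemma 2 and then (5),
$$\begin{aligned}L_l(B_{l+1},N_{l+1})&\le F_l(m_{l+1})+(N_{l+1}-m_{l+1})\lambda\\&\le F_l(N_l)+(m_{l+1}-N_l)u_l+(N_{l+1}-m_{l+1})\lambda.\end{aligned}$$
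Moreover, $m_{l+1}u_l-\sum_{k>l}(m_k-m_{k+1})u_k=\sum_{k>l}m_k\tau_k$. Hence
$$r(S\cap[l+1:K])\le\sum_{k>l}m_k\tau_k+F_l(N_l)-N_lu_l+(N+m_{l+1})\lambda.\tag{8}$$
Add (7) and (8). The terms $F_l(N_l)-N_lu_l$ cancel. Since $r_k\ge0$ and $m_{l+1}\le N$, the lemma follows. ∎

Let $f=\sum_k\tau_k\rho_k$. By (4) and Lemma 3, $R(S)\le f(S)+2N\lambda+K\epsilon_b$ for all $S$. By (P3), $R$ is within $\ell_1$ distance $2N\lambda+K\epsilon_b$ of $\Pi(f)$. By (P2), $\Pi(f)\subseteq\log(1+P)\,\mathbf D$. Letting $b\to\infty$ proves Theorem 1. ∎

### C. Comparison with the Proofs of [1] and [5]

Two devices are taken from [1]: fictitious outputs, and the rotation that confines a transmitter to a few receive dimensions. The two-user converse of [5] already has error terms bounded in $P$.

The new ingredients are the weights $\tau_k$ and the telescoping over the nested sets $B_k$. Part 2 of Lemma 1 is what permits arbitrary message sharing, since it needs no independence between the inputs of different antennas.

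To recover the bound of [1], note that its users are numbered in the opposite order. In our order, let $\mathcal T_1$ have $m$ antennas and suppose that $m<N_1<N':=\min(N_2,|\mathcal T_2|)$. Then (2) gives $d_1\le m\tau_1$ and $d_1+d_2\le N_1\tau_1+N'\tau_2$. Consequently
$$d_2+\frac{N'+m-N_1}{m}\,d_1\le N'.$$
This is the bound $L$ of [1], for both the IC and the CRC.

## IV. Proof of Theorem 2: General Fading

From now on, $P\ge3$, and $C$ denotes constants that depend only on $\kappa$ and the numbers of antennas. Under Definition 2, integrating against the density bound gives, for every fixed $e\in\mathbb C^M$,
$$\mathbb E\big[\exp(-\|H(t)e\|^2/4)\,\big|\,W_0,H(1),\dots,H(t-1)\big]\le\min\Big\{1,\frac{\kappa(4\pi)^n}{\|e\|^{2n}}\Big\}\le\frac{C}{(1+\|e\|^2)^{n}}.\tag{9}$$

### A. The Inner Bound

Use the streams from the proof of Theorem 1. Under generic fading, any $m\le n$ columns of $H(t)$ are almost surely linearly independent, so the zero-forcing gains are almost surely positive. By Fatou's lemma, each stream carries $\log P-o(\log P)$.

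Under bounded-density fading the channel need not be ergodic, so we decode the $m$ streams jointly by maximum likelihood. If two codeword tuples differ by $\mathbf e$, their pairwise error probability is at most $\exp(-\sum_t\|H(t)e(t)\|^2/4)$.

Suppose the tuples differ in exactly $s$ streams, where $1\le s\le m\le n$. The nonzero part of $e(t)$ is then i.i.d. $\mathcal{CN}(0,\frac{2P}NI_s)$, and
$$\mathbb E(1+\|e(t)\|^2)^{-n}\le\mathbb E(1+\|e(t)\|^2)^{-s}\le CP^{-s}\log P.$$
By (9) and the union bound, each stream can carry $\log P-\log\log P-C$. Time sharing completes the inner bound.

### B. The Outer Bound

We show that the relevant mutual informations are almost independent of the fading law. Let $U$ be a random variable given which $\mathbf X$ takes finitely many values and is independent of $\mathbf H$. Assume $\sum_t\mathbb E\|X(t)\|^2\le bP$, and put
$$\Phi_s=-\mathbb E\log\sum_{\mathbf x}p(\mathbf x\mid U)\prod_{t=1}^b\big(1+\|X(t)-x(t)\|^2\big)^{-s}.$$
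This quantity involves no channel.

**Lemma 4.** *For the $n$-antenna channel (1), let $I=I(\mathbf X;\mathbf Y\mid\mathbf H,U)$.*

1. *If $\mathbb E\|H(t)\|^2\le\kappa$ for all $t$, then $I\le\Phi_n+b(\log\log P+C)$.*
2. *If Definition 2 holds with $U$ in place of $W_0$, then $I\ge\Phi_n-bC$.*
3. *If $\mathbf H$ is generic and independent of $(\mathbf X,U)$, then $I\ge\Phi_n-b\,\eta(P)$, where $\eta(P)=o(\log P)$ depends only on the fading law.*

*Proof.* See Appendix B. ∎

Part 2 is a smoothed form of the aligned images argument of [7]. Similar kernels define the dimension profiles of Falconer and Howroyd [14].

At a receiver with $N_k$ antennas that demands $W_k$, Fano's inequality gives
$$b(R_k-\epsilon_b)\le I(\mathbf X;\mathbf Y\mid\mathbf H,W_{[0:k-1]})-I(\mathbf X;\mathbf Y\mid\mathbf H,W_{[0:k]}).\tag{10}$$
Apply Lemma 4 to each term, once for the actual channel and once for the fictitious Rayleigh channel with the same inputs. The quantities $\Phi_{N_k}$ cancel, and we obtain
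$$R_k\le r_k+\epsilon_b+\gamma(P).$$
Here $\gamma(P)=2\log\log P+C$ under bounded-density fading, and $\gamma(P)=o(\log P)$ under generic fading.

Lemma 3 holds for all encoders. So, exactly as at the end of Section III-B, every point of $\mathcal C(P)$ lies within $2N\lambda+K\gamma(P)$ of $\log(1+P)\,\mathbf D$. ∎

*Remark.* Only the second term of (10) needs a lower bound. In that term, the inputs outside $\mathcal T([k+1:K])$ are known. The outer bound therefore needs genericity only of the columns of $H(t)$ indexed by $\mathcal T([k+1:K])$.

For the two-user IC, these columns form a single cross link. Thus the converse of [1, Theorem 1], where each link is isotropic separately, is also covered for full-rank links of finite power.

For $K\ge3$, separate isotropy does not determine the region. For instance, single-antenna transmitters could reach their own receiver on its first antenna and all other receivers on their second. Every user would then have one DoF.

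## V. Proof of Theorem 3: The Double Logarithm Is Necessary

We construct a constellation that almost fills the signal space on a direct link but leaves much of it empty on a cross link. The construction adapts the Venetian-blind idea from the theory of projections of fractal sets (cf. [15]).

Let
$$Q=\Big\lfloor\frac{\log P}{4\log\log P}\Big\rfloor,\qquad J=\Big\lfloor\frac{\sqrt P}{10\,Q^Q}\Big\rfloor.$$
Then $Q^Q\le P^{1/4}$. We take $P$ so large that $Q\ge8$.

Let $x_0,\dots,x_Q$ be independent Gaussian integers. For $l<Q$, the real and imaginary parts of $x_l$ are independent and uniform on $[0:Q-2]$. Those of $x_Q$ are independent and uniform on $[0:J-1]$. Put
$$V=\sum_{l=0}^QQ^l\begin{bmatrix}x_l\\ \frac lQ\,\overline{x_l}\end{bmatrix}.$$
Then $\|V\|^2\le4J^2Q^{2Q}\le P/25$. The entropy of $V$ is
$$\mathsf H(V)=2\log J+2Q\log(Q-1)=\log P-O(1),$$
and it is at most $\log P$. For a fixed row vector $g=(g_1,g_2)$, let $i(g)=I(V;gV+Z)$.

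**Lemma 5.**

1. *If $|g_2|\le|g_1|/4$, then $i(g)\ge\log P-\log(1+|g_1|^{-2})-O(1)$.*
2. *If $|g_1|<|g_2|$, then $i(g)\le\log P-\log Q+\log(1+32|g_2|^2)$.*

*Proof.* See Appendix C. ∎

Let $I_{\rm dir}$ and $I_{\rm cr}$ be the means of $i(g)$ on a direct link and on a cross link. On a cross link, part 2 applies with probability $\frac12$, and $i(g)\le\log P$ always. Hence
$$I_{\rm cr}\le\log P-\tfrac12\log Q+O(1).\tag{11}$$

On a direct link, the event $\mathcal G=\{|g_2|\le|g_1|/4\}$ fails with probability $1/(1+\frac{100}{16})=\frac4{29}$. Part 1 gives $\mathbb E[i(g)\mid\mathcal G]\ge\log P-O(1)$.

The conditional laws of $g$ given $\mathcal G$ and given $\mathcal G^c$ are both dominated by a multiple of a nondegenerate Gaussian law, so both satisfy Definition 2. Lemma 4 with $b=n=1$ then gives
$$\mathbb E[i(g)\mid\mathcal G^c]\ge\Phi_1-C\ge\mathbb E[i(g)\mid\mathcal G]-\log\log P-2C.$$
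Therefore
$$I_{\rm dir}\ge\log P-\tfrac4{29}\log\log P-O(1).\tag{12}$$

The scheme has two phases of equal length. It resembles randomized time division for broadcast channels [16].

- In phase $j\in\{1,2\}$, transmitter $j$ sends a private codeword drawn i.i.d. from the law of $V$.
- In both phases, transmitter 1 adds on its first antenna a common codeword drawn i.i.d. from $\mathcal{CN}(0,P/4)$. This codeword carries a further part of its message.

The power constraint is met. Receiver $j$ first decodes the common codeword from the *other* phase, in which the private signal arrives over a cross link and is treated as noise. The coefficient $g_0$ of the common symbol is $\mathcal{CN}(0,1)$ at either receiver. By (11), the mutual information per slot of that phase is at least
$$\mathbb E\log(1+P|g_0|^2/4)-I_{\rm cr}\ge\tfrac12\log Q-O(1).$$
The common rate can thus be $\frac14\log Q-O(1)$.

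Receiver $j$ then subtracts the common codeword from phase $j$ and decodes its private codeword, of rate $I_{\rm dir}/2$. By (12), the sum rate is at least
$$\log P+\tfrac14\log Q-\tfrac4{29}\log\log P-O(1)=\log P+\big(\tfrac{13}{116}-o(1)\big)\log\log P.$$
Since $\frac{13}{116}>\frac1{10}$, the theorem follows. ∎

## VI. Conclusion

Without CSIT, receive zero-forcing and time sharing achieve the DoF region for every antenna configuration and every pattern of transmitter cognition and receiver demands. The gap to capacity is constant under i.i.d. Rayleigh fading. Its worst-case order under bounded-density fading is exactly $\log\log P$. We have not determined the coefficient of that term. Receivers with message side information, and link strengths that scale with different powers of $P$, are not treated.

## Appendix A: Proof of Lemma 1

Write $X'=X_{A'}$, and take a fictitious receiver with $n+1$ antennas that observes $X_A$. We omit the time index.

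Let $c\in\mathbb C^n$ be the channel from antenna $a$ to the first $n$ receive antennas. Apply to these $n$ outputs a unitary matrix, depending only on $c$, that maps $c$ to $(\alpha,0,\dots,0)^T$ with $\alpha=\|c\|$. The $n+1$ outputs become
$$y_1=\alpha X_a+g_1X'+z_1,\qquad Y'=G'X'+Z',\qquad y_2=\beta X_a+g_2X'+z_2,$$
where $Y'$ has $n-1$ entries. All entries of $\beta,g_1,g_2,G'$ and of the noises are i.i.d. $\mathcal{CN}(0,1)$ and independent of $c$.

Let $s^2=\alpha^2+|\beta|^2$. The variables $|\beta|^2$, $\alpha^2$ and $s^2$ are Gamma distributed with shapes $1$, $n$ and $n+1$. Hence
$$\mathbb E\log\frac{s^2}{\alpha^2}=\frac1n,\qquad\mathbb E\log\frac{s^2}{|\beta|^2}=\sum_{j=1}^n\frac1j\le\lambda.\tag{13}$$
A second unitary transformation gives
$$w=\frac{\alpha y_1+\bar\beta y_2}{s}=sX_a+g_wX'+z_w,\qquad v=\frac{\alpha y_2-\beta y_1}{s}=g_vX'+z_v.$$
The entries of $g_w,g_v,z_w,z_v$ are again i.i.d. $\mathcal{CN}(0,1)$, and they are independent of $(c,\beta,G',Z')$. In particular, $(Y',v)$ is the output of an $n$-antenna Rayleigh receiver observing $X'$.

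Let $\tilde h$ denote $1/b$ times the differential entropy of a whole block, conditioned also on $W_{[0:k]}$ and on all channel coefficients. Then
$$\begin{aligned}F_k(A,n)-F_k(A',n-1)&=\tilde h(y_1\mid Y')-\log\pi e,\\ \Delta_k(A,n)&=\tilde h(y_2\mid y_1,Y')-\log\pi e,\\ \Delta_k(A',n-1)&=\tilde h(v\mid Y')-\log\pi e.\end{aligned}$$
The first identity proves part 3, since conditioning reduces entropy.

Since $y_2=(sv+\beta y_1)/\alpha$, (13) gives
$$\tilde h(y_2\mid y_1,Y')=\tilde h(v\mid y_1,Y')+\tfrac1n\le\tilde h(v\mid Y')+\tfrac1n.$$
This is part 1.

For part 2, note that $y_1=(\alpha w-\bar\beta v)/s$, and define its reflection $y_1'=(\alpha w+\bar\beta v)/s$. Changing the signs of $g_v$ and $z_v$ at all times preserves the joint law, fixes $Y'$, and interchanges $y_1$ and $y_1'$. It also acts bijectively on the channel coefficients. Thus $\tilde h(y_1'\mid Y')=\tilde h(y_1\mid Y')$.

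The map $(w,v)\mapsto(y_1,y_1')$ has determinant $2\alpha\bar\beta/s^2$, while the map $(y_1,y_2)\mapsto(w,v)$ is unitary. Therefore
$$\begin{aligned}2\tilde h(y_1\mid Y')&\ge\tilde h(y_1,y_1'\mid Y')=\tilde h(y_1,y_2\mid Y')+\mathbb E\log\frac{4\alpha^2|\beta|^2}{s^4}\\&\ge\tilde h(y_1\mid Y')+\tilde h(y_2\mid y_1,Y')+\log4-\tfrac1n-\lambda.\end{aligned}$$
As $\log4>1/n$, part 2 follows. ∎

## Appendix B: Proof of Lemma 4

*Part 1.* Put $\theta=1/\log P<1$. On $\mathbb C^n$, take the probability density
$$\psi(z)=c_\theta(1+\|z\|^2)^{-n-\theta},\qquad c_\theta=\pi^{-n}\,\Gamma(n+\theta)/\Gamma(\theta)\ge\pi^{-n}\theta.$$
Bound $h(\mathbf Y\mid\mathbf H,U)$ by the cross-entropy against the density
$$\sum_{\mathbf x}p(\mathbf x\mid U)\prod_t\psi\big(y(t)-H(t)x(t)\big).$$
By the Cauchy–Schwarz inequality,
$$1+\|He+Z\|^2\le(1+\|H\|^2+\|Z\|^2)(1+\|e\|^2).$$
It follows that
$$h(\mathbf Y\mid\mathbf H,U)\le\Phi_{n+\theta}+b\log(\pi^n/\theta)+b(n+1)\log(1+\kappa+n).$$

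Jensen's inequality gives $\Phi_{n+\theta}\le(1+\theta/n)\Phi_n$. With $\mathbf X'$ a conditionally independent copy of $\mathbf X$ given $U$, it also gives
$$\Phi_n\le n\sum_t\mathbb E\log(1+\|X(t)-X'(t)\|^2)\le bn\log(1+4P).$$
Hence $\Phi_{n+\theta}\le\Phi_n+3b$, and part 1 follows.

*Part 2.* Writing out the Gaussian likelihoods,
$$I=-bn-\mathbb E\log\sum_{\mathbf x}p(\mathbf x\mid U)\prod_t\exp\big(-\|H(t)(X(t)-x(t))+Z(t)\|^2\big).$$
By Jensen's inequality, moving the expectation over $(\mathbf H,\mathbf Z)$ given $(\mathbf X,U)$ inside the logarithm gives a lower bound. For fixed $y$,
$$\mathbb E\exp(-\|y+Z\|^2)=2^{-n}\exp(-\|y\|^2/2)\le\exp(-\|y\|^2/4).$$
Now apply (9) successively for $t=b,b-1,\dots,1$. The result is $I\ge\Phi_n-bC$.

*Part 3.* Draw $\Theta(t)$ i.i.d. as in Definition 3. Multiply $Y(t)$ by $\Theta(t)$ and add independent Gaussian noise of covariance $I_n-\Theta(t)\Theta(t)^*$. This produces the channel (1) with matrix $H'=\Theta H$, which has a density $f$. By data processing, its mutual information $I'$ is at most $I$.

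Call slot $t$ *good* if $f(H'(t))\le\ell$ and $\|H'(t)\|\le\ell$. The probability $\varepsilon_\ell$ of a bad slot tends to zero as $\ell\to\infty$.

In each bad slot, replace the output by that of a fresh channel with fresh noise. Draw the fresh matrix from the law of $H'$ conditioned on being good. The resulting i.i.d. channel has a bounded density and bounded support, so it satisfies Definition 2. By part 2, its mutual information $I''$ is at least $\Phi_n-bC_\ell$.

On the other hand, the fresh outputs contribute at most $b\,\varepsilon_\ell\,n\log(1+\ell^2P)$, by the Gaussian maximum-entropy bound. Hence
$$I\ge I'\ge I''-b\,\varepsilon_\ell\,n\log(1+\ell^2P).$$
We may therefore take
$$\eta(P)=\inf_\ell\big\{C_\ell+\varepsilon_\ell\,n\log(1+\ell^2P)\big\}=o(\log P).\qquad∎$$

## Appendix C: Proof of Lemma 5

We have $gV=\sum_lQ^lA_lx_l$, where $A_lx=g_1x+\frac lQg_2\bar x$. As a real-linear map of the plane, $A_l$ has singular values $\big||g_1|\pm\frac lQ|g_2|\big|$.

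If $|e_l|\le\sqrt2\,Q$ for all $l<j$, then, since $Q\ge8$,
$$\Big|\sum_{l<j}Q^l(A_l-A_j)e_l\Big|\le\sqrt2\,|g_2|\sum_{l<j}(j-l)Q^l\le\frac{\sqrt2\,|g_2|\,Q^{j-1}}{(1-1/Q)^2}\le2|g_2|Q^{j-1}.\tag{14}$$

*Part 1.* Let $(e_l)$ be the difference of two distinct digit strings, and let $j$ be the largest index with $e_j\ne0$. If $j=0$, the two values of $gV$ are at least $|g_1|$ apart.

If $j\ge1$, looking at a real coordinate in which $e_j\neq0$ shows that
$$\Big|\sum_{l\le j}Q^le_l\Big|\ge Q^j-(Q-2)\frac{Q^j-1}{Q-1}\ge Q^{j-1}.$$
The least singular value of $A_j$ is at least $\frac34|g_1|$. By (14), the two values of $gV$ are at least $(\frac34-\frac12)|g_1|Q^{j-1}$ apart.

Thus $V\mapsto gV$ is injective on the constellation, and its values are $|g_1|/4$-separated. By a packing argument, for every $y\in\mathbb C$,
$$\sum_v\exp(-|y-gv|^2)\le C(1+|g_1|^{-2}),$$
where the sum runs over the constellation. Since $V$ is uniform, it follows that
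$$\mathsf H(V\mid gV+Z)\le\mathbb E|Z|^2+\log\big(C(1+|g_1|^{-2})\big).$$
This proves part 1.

*Part 2.* Let $j=\lfloor Q|g_1|/|g_2|\rfloor$, so that $0\le j\le Q-1$. The singular values of $A_j$ are at most $2|g_2|$ and $|g_2|/Q$, respectively. Write
$$T=\sum_{l\le j}Q^lA_lx_l=A_j\sum_{l\le j}Q^lx_l+\sum_{l<j}Q^l(A_l-A_j)x_l.$$
We have $|\sum_{l\le j}Q^lx_l|\le\sqrt2\,Q^{j+1}$. Together with (14), this shows that the two real coordinates of $T$, in the left singular basis of $A_j$, are bounded by $4|g_2|Q^{j+1}$ and $4|g_2|Q^j$.

Each real coordinate of $Z$ has variance $\frac12$. The Gaussian maximum-entropy bound therefore gives
$$I(T;T+Z)\le(2j+1)\log Q+\log(1+32|g_2|^2).$$
Finally,
$$\begin{aligned}i(g)&\le\mathsf H(x_{j+1},\dots,x_Q)+I(T;T+Z)\\&\le2\log J+2(Q-1-j)\log Q+(2j+1)\log Q+\log(1+32|g_2|^2)\\&=2\log(JQ^Q)-\log Q+\log(1+32|g_2|^2).\end{aligned}$$
Since $JQ^Q\le\sqrt P$, part 2 follows. ∎
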